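\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\myemph}[1]{\textbf{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\spaces}{\mathcal{S}}
\newcommand{\sset}{\textnormal{\textbf{sSet}}}
\newcommand{\seg}{\textnormal{\textbf{Seg}}}
\newcommand{\alg}{\textnormal{\textbf{Alg}}}
\newcommand{\mat}{\textnormal{\textbf{Mat}}}
\newcommand{\ass}{\mathrm{Ass}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\CMon}{CMon}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
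\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title[Realizable path laws]{A characterization of realizable path laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which systems of linear equations between operations on paths can hold strictly, for an exact path functor, in some model of the homotopy theory of spaces. They are exactly the systems which do not produce two binary operations with $x\cdot e=e*x$ and $e\cdot x=x*e$, and each such system can be realized in every homotopy theory with finite limits. We also show that the single law $x\cdot e=e\cdot x$ can be realized in a pointed model of a stable homotopy theory if and only if that theory comes from a dg category. In particular, no monoidal model of spaces or of spectra has a strict interval as a cylinder.
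\end{abstract}
\maketitle

\section*{Introduction}

In any setting for homotopy theory paths can be concatenated, and concatenation is associative and unital up to homotopy. Sometimes these laws hold strictly. This happens for groupoids and for chain complexes, where paths are maps out of an interval which is a cocategory. Such \emph{strict intervals} were studied by Warren \cite{Warren}, and they have been used to model identity types (cf.~\cite{BG}) and to develop the homotopy theory of enriched categories \cite{Stanculescu}. As Warren observes, the topological and simplicial intervals are not strict. This leaves open whether the defect lies in these two models or in the homotopy theory of spaces itself. More generally, one would like to know which laws can be made strict by changing the model.

In this paper we answer this question for all \emph{linear} laws, that is, equations in which the same variables occur once each, and in the same order, on both sides. A system of such laws, on any set of operations, is encoded by an operad $\TT$. We say that $\TT$ is \emph{realizable} in a homotopy theory when it acts naturally on the paths of some category of fibrant objects presenting that theory. The path functor is required to be exact, as it is whenever it comes from an interval. Writing $e$ for a constant path, our main theorem (Theorem \ref{theorem:main}) says that $\TT$ is realizable in spaces if and only if it has no binary operations, primitive or derived, for which
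\begin{align}\label{eq:swap}
  x\cdot e=e*x\qquad\text{and}\qquad e\cdot x=x*e.
\end{align}
A system which avoids \eqref{eq:swap} is realizable in \emph{every} $\infty$-category with finite limits. A system which does not forces Whitehead products to vanish.

In stable homotopy theory the decisive law is the special case
\begin{align}\label{eq:loop}
  x\cdot e=e\cdot x.
\end{align}
We show (Theorem \ref{theorem:stable}) that this one law, even if imposed only on loops, makes a stable $\infty$-category linear over $\ZZ$, after which all laws can be realized in it. Every system which avoids \eqref{eq:loop} can be realized on loops in every stable $\infty$-category. For a single concatenation the outcome is all or nothing (Corollary \ref{cor:all_or_nothing}): in a model of spaces, or a pointed model of spectra, it satisfies no linear law beyond the consequences of $e\cdot e=e$.

The obstructions descend from the argument of Eckmann and Hilton \cite{EH} and its braided form \cite{JS}. That strictness kills Whitehead products is familiar from strict $3$-groupoids \cite{Simpson}. Kock \cite{Kock} showed that associativity and interchange force some commutativity even without units, and Bourke and Gurski \cite{BoG} used double cocategories to obstruct monoidal model structures. Generalized associative laws for one operation were studied algebraically by Geoghegan and Guzm\'an \cite{GG}. In the positive direction, Moore paths are strictly associative and unital \cite{BG,RBrown}, but the Moore path functor does not preserve the terminal object. The main new point here is that \eqref{eq:swap} is the \emph{only} obstruction for exact path functors. Our construction may be viewed as a version of Moore cubes in which lengths are replaced by finite graphs. It borrows the notion of flatness from \cite{SS}, and the use of finite and disjoint supports from the theory of the injection operad (cf.~\cite{SSchwede}).

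Two limitations should be noted. We do not claim that the path functors we construct are represented by intervals in monoidal closed categories. Also, for systems which contain \eqref{eq:swap} but not \eqref{eq:loop}, we construct stable realizations on loops only, and leave the case of paths open.

The paper is organized as follows. Section \ref{section:theories} contains the definitions and examples. In Section \ref{section:realizability} we derive the obstruction, construct a model of spaces which realizes all unobstructed systems at once, and prove Theorem \ref{theorem:main}. Section \ref{section:stable} treats stable homotopy theories and draws the consequences for intervals.

\subsection*{Notation and conventions}

A \myemph{fibration category} is a category of fibrant objects in the sense of \cite{KBrown}. A functor between two of these is \myemph{exact} if it preserves the terminal object, fibrations, weak equivalences and pullbacks along fibrations. We write $\EE_\infty$ for the $\infty$-categorical localization of $\EE$, and call $\EE$ a \myemph{model} of $\CC$ when $\EE_\infty\simeq\CC$. Recall from \cite[Chapter 7]{Cisinski} that $\EE_\infty$ has finite limits, that pullbacks along fibrations become pullbacks in it, and that exact functors induce left exact functors.

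We also use the following standard facts. Every small $\infty$-category is a localization of a small ordinary category. For a combinatorial model category $\MM$ and a small category $D$ one has $(\MM^D)_\infty\simeq\Fun(D,\MM_\infty)$, and a full subcategory of $\MM^D$ closed under weak equivalences localizes to the corresponding full subcategory.

The $\infty$-category of spaces is $\spaces$. General $\infty$-categories are taken to be small, enlarging the universe if necessary. A \myemph{graph} is a set with a binary relation $\to$. The \myemph{join} $G\oplus H$ is the disjoint union of $G$ and $H$ with an added edge from each vertex of $G$ to each vertex of $H$.

\section{Theories of paths}\label{section:theories}

\subsection{The definition}

\begin{definition}
A \myemph{path functor} on a fibration category $\EE$ is an exact functor $P\colon\EE\to\EE$ with natural transformations $e\colon 1\to P$ and $\partial_0,\partial_1\colon P\to 1$ such that $\partial_0e=\partial_1e=1$, the components of $e$ are weak equivalences, and for each fibration $X\to Y$ the map
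\begin{align}\label{eq:corner}
  PX\longrightarrow PY\times_{Y\times Y}(X\times X)
\end{align}
is a fibration.
\end{definition}

We write $P_k=P\times_1\cdots\times_1P$ for the functor of $k$ consecutive paths, so that $P_0=1$.

\begin{definition}
A \myemph{theory} is a non-symmetric operad $\TT$ in sets with $\TT(0)=\{e\}$ and $\TT(2)\neq\emptyset$. A \myemph{realization} of $\TT$ on a path functor $P$ assigns to each $p\in\TT(k)$ a natural transformation $P_k\to P$ which preserves the two outer endpoints, compatibly with $e$, the identity and substitution. We say that $\TT$ is \myemph{realizable} in $\CC$ if it has a realization on a path functor of some model of $\CC$.
\end{definition}

The condition on $\TT(0)$ says that every operation sends constant paths to a constant path.

\begin{example}\label{example:interval}
Consider a monoidal closed model category with cofibrant unit $U$. Let $I$ be a \myemph{cylinder} on $U$, so that the codiagonal factors as a cofibration $U+U\to I$ followed by a weak equivalence $I\to U$. Then $[I,-]$ is a path functor on the fibrant objects. Maps $I\to I+_U\cdots+_UI$ compatible with the endpoints and with the maps to $U$ induce operations on it.
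\end{example}

The next lemma will reduce our existence statements to universal cases.

\begin{lemma}\label{lemma:transfer}
Let $\EE$ be a fibration category and $\MM$ a combinatorial model category. Suppose there are functors between them which preserve weak equivalences and are inverse up to zigzags of natural weak equivalences. Let $\CC\subseteq\Fun(D,\MM_\infty)$ be a full subcategory closed under equivalences and finite limits. Then the diagrams $D\to\EE$ which lie in $\CC$ form a model of $\CC$, and a path functor on $\EE$ induces one on this model objectwise.
\end{lemma}
\begin{proof}
These diagrams include the terminal one and are closed in $\EE^D$ under weak equivalences and pullbacks along objectwise fibrations. Applying the given functors and zigzags objectwise shows that they have the same localization as the corresponding full subcategory of $\MM^D$, namely $\CC$.
\end{proof}

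\subsection{The graph of a theory}

For $p\in\TT(k)$ and $1\leq i\leq k$, let $p^i\in\TT(1)$ be the result of substituting $e$ for every variable except the $i$-th. We think of $p^i$ as the position which that variable occupies in $p$.

\begin{definition}
The \myemph{graph} $\Gamma(\TT)$ has vertex set $\TT(1)$ and an edge $\mu^1\to\mu^2$ for each $\mu\in\TT(2)$. A graph is \myemph{irreflexive} if $a\to a$ never holds, and \myemph{asymmetric} if $a\to b$ and $b\to a$ never both hold. We apply the same words to $\TT$ when they apply to $\Gamma(\TT)$.
\end{definition}

Thus $\TT$ is asymmetric when no two binary operations, equal or distinct, satisfy \eqref{eq:swap}. It is irreflexive when none satisfies \eqref{eq:loop}.

\begin{lemma}\label{lemma:positions}
If $a\to b$ in $\Gamma=\Gamma(\TT)$, then $cad\to cbd'$ for all $c,d,d'\in\TT(1)$. For $p\in\TT(k)$, sending the vertex $c$ of the $i$-th copy of $\Gamma$ to $p^ic$ defines a homomorphism $\Gamma^{\oplus k}\to\Gamma$. These homomorphisms are compatible with identities and substitution.
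\end{lemma}
\begin{proof}
If $\mu$ witnesses $a\to b$, then $c\mu(d,d')$ witnesses $cad\to cbd'$. For $i<j$, substituting $e$ for the other variables of $p$ shows that $p^i\to p^j$. These two facts give the homomorphism. Finally, the $j$-th variable of $q_i$ has position $p^iq_i^j$ in $p(q_1,\dots,q_k)$, because $q_l(e,\dots,e)=e$ for every $l$.
\end{proof}

\subsection{Examples of theories}\label{section:examples}

\begin{enumerate}
\item The terminal theory $\ass$ has one operation of each arity. A realization of $\ass$ is a natural category structure on $PX\rightrightarrows X$. If the cylinder of Example \ref{example:interval} is a strict interval in the sense of \cite{Warren}, it realizes $\ass$. This theory is not irreflexive.

\item Let $G$ be a graph with at least one edge. Let $\TT_G$ be generated by a unary operation for each vertex and a binary operation $\mu_{ab}$ for each edge $a\to b$, subject to $\mu_{ab}(x,e)=a(x)$ and $\mu_{ab}(e,x)=b(x)$. Recording positions shows that $\TT_G(1)$ is the free monoid on the vertices. The edges of $\Gamma(\TT_G)$ are the pairs $wau\to wbv$ with $a\to b$ in $G$. Hence $\TT_G$ is irreflexive, or asymmetric, exactly when $G$ is. A single edge with distinct ends gives the free theory on one concatenation, which is realized by $[0,1]$.

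\item The cycle $a\to b\to a$ gives a theory which is irreflexive but not asymmetric.

\item The cycle $a\to b\to c\to a$ gives an asymmetric theory which no connected Hausdorff space $I$ with endpoints $0\neq1$ can realize. Indeed, the map $I\to I\vee I$ for the edge $a\to b$ shows that each point $t$ has $a(t)=1$ or $b(t)=0$. Going around the cycle, $a(t)\neq0$ implies $c(t)=1$, then $b(t)=1$, then $a(t)=1$. So $a$ disconnects $I$. Theorem \ref{theorem:main} shows that this theory is nevertheless realizable in spaces.
\end{enumerate}

\section{Realizability}\label{section:realizability}

\subsection{The obstruction}

Let $\CC$ have finite limits and let $\VV$ be the $\infty$-category of its left exact endofunctors. A path functor on a model of $\CC$ gives factorizations $1\to P_k\to1\times1$ of the diagonal in $\VV$. Since $1\to P_k$ is an equivalence, each $P_k$ is an \emph{initial} object among such factorizations. In $\VV$, therefore, operations on paths and homotopies between them are unique up to contractible choice.

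\begin{proposition}\label{prop:whitehead}
Suppose that $\TT$ is not asymmetric and is realizable in $\CC$. Then the Whitehead product $\pi_2\times\pi_2\to\pi_3$ vanishes in every mapping space of $\CC$, at every base point.
\end{proposition}
\begin{proof}
We construct a loop of natural transformations and compute it in two ways.

Call a functor $F$ \emph{retractive} if it is equipped with maps $1\to F\to1$ composing to the identity. Products of retractive functors are fibre products over $1$, and $1$ is a zero object. The pullback $\Lambda$ of $P\to1\times1$ along the diagonal is retractive. In this proof, exponents denote products of retractive functors.

For retractive $F$ and $G$, let $F\wedge G$ be the pullback of $FG\to F\times_1G$ along $1\to F\times_1G$. When $F$ and $G$ are powers of $\Lambda$, the first of these maps is an objectwise fibration, by \eqref{eq:corner} applied to $GX\to X$. So on these functors $\wedge$ exists in the model and is carried by localization to the same construction in $\VV$. In both settings it preserves finite products in each variable.

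Choose $\mu,\nu\in\TT(2)$ with $\mu^1=\nu^2=a$ and $\mu^2=\nu^1=b$. Define $\mu_+,\mu_-\colon\Lambda^2\to\Lambda$ by $\mu_+(x,y)=\mu(x,y)$ and $\mu_-(x,y)=\nu(y,x)$. Both restrict to $a$ on the first factor and to $b$ on the second. Put $Z=\Lambda\wedge\Lambda$, and let $d\colon Z^2\to\Lambda^2\wedge\Lambda^2\cong Z^{2\times2}$ be the inclusion of the diagonal matrices. For signs $\alpha$ and $\beta$ define maps $Z^2\to Z$ by
\begin{align*}
  w_{\alpha\beta}&=(\mu_\alpha\wedge\mu_\beta)\circ d,\\
  u_\alpha&=(\mu_\alpha\wedge\Lambda)\circ\bigl((\Lambda\wedge a)\times(\Lambda\wedge b)\bigr),\\
  v_\beta&=(\Lambda\wedge\mu_\beta)\circ\bigl((a\wedge\Lambda)\times(b\wedge\Lambda)\bigr).
\end{align*}
The two equations for $\mu_\beta$ identify $(\Lambda^2\wedge\mu_\beta)\circ d$ with $(\Lambda\wedge a)\times(\Lambda\wedge b)$, and hence $w_{\alpha\beta}$ with $u_\alpha$. Likewise the two equations for $\mu_\alpha$ identify $w_{\alpha\beta}$ with $v_\beta$. We obtain a loop
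\begin{align}\label{eq:octagon}
  u_+\simeq w_{++}\simeq v_+\simeq w_{-+}\simeq u_-\simeq w_{--}\simeq v_-\simeq w_{+-}\simeq u_+
\end{align}
in the space of retractive maps $Z^2\to Z$ in $\VV$. It is the image of the same chain of identifications in the model, where natural transformations form a set. Hence it is null-homotopic.

On the other hand, once $P$ is fixed, \eqref{eq:octagon} is constructed in $\VV$ from the maps of factorizations $\mu,\nu\colon P_2\to P$ and $a,b\colon P\to P$, together with four homotopies. By initiality, $P$ is equivalent to the cotensor $(-)^{[0,1]}$, and the space of the remaining data is contractible. We may therefore compute \eqref{eq:octagon} by taking $\mu=\nu$ to be ordinary concatenation, $a=b$ to be the identity, and the homotopies to be the usual unit homotopies.

With these choices $Z=(-)^{S^2}$, and \eqref{eq:octagon} is induced by a loop of pinch maps $S^2\to S^2\vee S^2$, each given by two rectangles in a square. The rectangles are side by side at $u_\pm$, are opposite quadrants at $w_{\pm\pm}$, and are stacked at $v_\pm$. Along the loop they travel once around each other without rotating. Their centres trace out the full twist on two strands, whose closure is the Hopf link with both framings zero. By the Pontryagin--Thom construction the loop represents $\pm[\iota_1,\iota_2]\in\pi_3(S^2\vee S^2)$.

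Now let $Y=\Map_\CC(A,X)$, with any base point. Evaluating \eqref{eq:octagon} at $X$, applying $\Map_\CC(A,-)$ and passing to fibres over the base point gives a null-homotopic loop of maps $\Omega^2Y\times\Omega^2Y\to\Omega^2Y$. Its value at $(\xi,\eta)$ represents $\pm[\xi,\eta]$.
\end{proof}

\subsection{A Reedy category of graphs}

We now construct a model of $\spaces$ in which an object has a space of paths of shape $G$ for every asymmetric graph $G$, and in which a path of shape $G\oplus H$ is \emph{exactly} a pair of consecutive paths of shapes $G$ and $H$. To be able to iterate the path functor we need cubes as well.

The objects of the category $\RR$ are the finite sequences $V=(V_1,\dots,V_n)$, with $n\geq0$, of nonempty finite asymmetric graphs. Whenever an empty graph appears in a sequence, it is understood to be deleted. Let $|V|$ be the disjoint union of the vertex sets, and write $\ell(v)=i$ for $v\in V_i$. A morphism $f\colon V\to W$ is a function $|V|\to|W|\sqcup\{0,1\}$ such that:
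\begin{itemize}
\item[(R1)] for each edge $u\to v$, either $f(u)=1$, or $f(v)=0$, or $f(u)\to f(v)$ is an edge of $W$;
\item[(R2)] if $f(u),f(v)\in|W|$, then $\ell(u)\leq\ell(v)$ if and only if $\ell(fu)\leq\ell(fv)$.
\end{itemize}
Morphisms are composed as functions fixing $0$ and $1$. The empty sequence $\emptyset$ is initial, and concatenation of sequences is a functor $\RR\times\RR\to\RR$. For $U\subseteq|V|$ we write $V|U$ for the sequence of subgraphs induced on $U$.

Call $f\colon V\to W$ \myemph{lowering} if its image contains $|W|$, and \myemph{raising} if it is an isomorphism onto some $W|U$. Every morphism is, uniquely up to isomorphism, a lowering map followed by a raising map. Lowering maps are epimorphisms and raising maps are monomorphisms. If $V$ has $r$ vertices and $s$ unordered pairs of distinct non-adjacent vertices, put $\deg V=r^3+s$. A non-invertible raising map adds vertices, and a non-invertible lowering map either loses vertices or adds edges. So these maps respectively raise and lower the degree, and $\RR$ is a generalized Reedy category \cite{BM:Reedy}.

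A \myemph{diagram} is a functor $X\colon\RR\to\sset$. Write $y_V=\RR(V,-)$, and let $\partial V\subseteq y_V$ be the subfunctor of maps which are not raising. It is the colimit of the $y_W$ over the non-invertible lowering maps $V\to W$. The latching and matching objects are
\begin{align*}
  L_VX=\colim_{U\subsetneq|V|}X(V|U)\qquad\text{and}\qquad M_VX=\Hom(\partial V,X).
\end{align*}
They depend only on the part of $X$ of degree less than $\deg V$. As usual, extending a diagram to the next degree amounts to choosing factorizations $L_VX\to X(V)\to M_VX$ of the canonical maps, functorially in isomorphisms of $V$.

A \myemph{splitting} of $V$ is a decomposition $V_i=A\oplus B$ of one entry, with $A$ and $B$ nonempty. Write $V[A]$, $V[B]$ and $V[\emptyset]$ for the results of replacing that entry by $A$, $B$ and $\emptyset$. The maps out of $V$ which send $B$ to $0$ form a copy of $y_{V[A]}$. Those which send $A$ to $1$ form a copy of $y_{V[B]}$. These two subfunctors meet in $y_{V[\emptyset]}$, and we call their union $S\subseteq\partial V$ the \myemph{spine} of the splitting. A diagram is \myemph{Segal} if, for every splitting,
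\begin{align}\label{eq:segal}
  X(V)\longrightarrow\Hom(S,X)=X(V[A])\times_{X(V[\emptyset])}X(V[B])
\end{align}
is an isomorphism.

The next lemma is the essential use of asymmetry. It shows that the Segal condition is compatible with Reedy induction.

\begin{lemma}\label{lemma:spine}
Let $S$ be the spine of a splitting of $V$, and let $X$ be defined and Segal in degrees less than $\deg V$. Then $M_VX\to\Hom(S,X)$ is an isomorphism.
\end{lemma}
\begin{proof}
Let $f\colon V\to W$ be a non-invertible lowering map and put $f^*S=\{g\mid gf\in S\}\subseteq y_W$. We claim that $f^*S$ is either all of $y_W$ or a spine.

If $f\in S$, the first case holds. Otherwise the sets $A'=f(A)\setminus\{1\}$ and $B'=f(B)\setminus\{0\}$ are nonempty. By (R1) they consist of vertices, and there is an edge from each element of $A'$ to each element of $B'$. So they lie in a single entry $W_j$. By (R2) and surjectivity they exhaust $W_j$. By asymmetry they are disjoint and there is no edge from $B'$ to $A'$. Thus $W_j=A'\oplus B'$, and $f^*S$ is the spine of this splitting.

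It follows that $\Hom(y_W,X)\cong\Hom(f^*S,X)$ for every such $f$. Colimits of set-valued functors are stable under pullback, so $\partial V=\colim_fy_W$ gives $S=\colim_ff^*S$. Taking the limit over $f$ proves the lemma.
\end{proof}

\begin{lemma}\label{lemma:cells}
Let $F\subseteq y_V$ be a subfunctor such that membership of $f$ in $F$ depends only on $f^{-1}(0)$ and $f^{-1}(1)$. If $X(W)\to M_WX$ is a Kan fibration whenever $\deg W\leq\deg V$, then $X(V)\to\Hom(F,X)$ is a Kan fibration.
\end{lemma}
\begin{proof}
Up to isomorphism there are finitely many lowering maps $f\colon V\to W$ outside $F$. List them by non-decreasing degree of $W$, and adjoin the images of the maps $y_W\to y_V$ to $F$ in that order. If $g\in\partial W$, then the lowering part of $gf$ has a codomain of smaller degree, so $gf$ is already present. If $g$ is raising, then $gf$ has lowering part $f$, so it is new, and it determines $g$. Each step is therefore a pushout of $\partial W\to y_W$. Hence our map is a composite of pullbacks of matching maps.
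\end{proof}

\subsection{Strictification of diagrams}

A diagram $X$ is \myemph{flat at $V$} if
\begin{align*}
  X(V|U\cap U')\cong X(V|U)\times_{X(V)}X(V|U')
\end{align*}
for all $U,U'\subseteq|V|$. Taking $U=U'$ shows that the maps $X(V|U)\to X(V)$ are then monomorphisms. We call $X$ \myemph{admissible} if it is flat at every object and sends every morphism to a weak homotopy equivalence. Constant diagrams are admissible. Weak equivalences of diagrams are defined objectwise.

\begin{lemma}\label{lemma:latching}
Let $V\neq\emptyset$, and let $X$ be defined and admissible in degrees less than $\deg V$. Then $X(\emptyset)\to L_VX$ is a weak equivalence. An extension of $X$ is flat at $V$ if and only if $L_VX\to X(V)$ is a monomorphism.
\end{lemma}
\begin{proof}
By flatness, each simplex of $X(V|U)$, for $U\subsetneq|V|$, comes from a unique simplex over a least subset of $U$. In each simplicial degree we can therefore write $X(V|U)=\coprod_{U'\subseteq U}N(U')$, compatibly with inclusions, and then $L_VX=\coprod_{U'\subsetneq|V|}N(U')$. So $L_VX$ is the union of the subcomplexes $X(V|U)$, and these intersect as the subsets $U$ do. This proves the second assertion. Every intersection of these subcomplexes receives a weak equivalence from $X(\emptyset)$, so the first assertion follows from the gluing lemma by induction on the number of subcomplexes.
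\end{proof}

\begin{proposition}\label{prop:strictify}
There is an endofunctor $R$ of the category of admissible diagrams, with a natural weak equivalence $Y\to RY$, such that $RY$ is Segal and all its matching maps are Kan fibrations.
\end{proposition}
\begin{proof}
We construct $X=RY$ and the map $Y\to X$ by induction on the degree.

Suppose first that $V$ has no splitting. Form the pushout
\begin{align*}
  Z=Y(V)+_{L_VY}L_VX.
\end{align*}
By Lemma \ref{lemma:latching}, the map $L_VY\to Y(V)$ is a monomorphism and $L_VY\to L_VX$ is a weak equivalence. Both statements are trivial if $V=\emptyset$. Hence $L_VX\to Z$ is a monomorphism, and $Y(V)\to Z$ is a weak equivalence by left properness. Define $X(V)$ by functorially factoring the induced map $Z\to M_VX$ as a trivial cofibration followed by a Kan fibration. Then $Y(V)\to X(V)$ is a weak equivalence, and $X$ is flat at $V$ by Lemma \ref{lemma:latching}.

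Suppose next that $V$ has a splitting. Put $X(V)=M_VX$, with the map $Y(V)\to M_VY\to M_VX$. By Lemma \ref{lemma:spine}, the map \eqref{eq:segal} is an isomorphism for every splitting of $V$. Fix one splitting. The map $X(V[B])\to X(V[\emptyset])$ is a Kan fibration by Lemma \ref{lemma:cells}, and a weak equivalence by induction. So its pullback $X(V)\to X(V[A])$ is a weak equivalence. Since $Y(V)\to Y(V[A])\to X(V[A])$ is a weak equivalence, so is $Y(V)\to X(V)$.

It remains to check flatness in this case. Naturally in $U\subseteq|V|$ we have
\begin{align*}
  X(V|U)\cong X(V[A]|U)\times_{X(V[\emptyset]|U)}X(V[B]|U),
\end{align*}
where on the right $U$ is intersected with the relevant vertex set. This is the Segal condition if $U$ meets both $A$ and $B$, and is trivial otherwise. Since limits commute, flatness at $V[A]$, $V[B]$ and $V[\emptyset]$ implies flatness at $V$.

Both constructions are functorial in $Y$ and in isomorphisms of $V$. The extended diagram sends all morphisms to weak equivalences because $Y$ does.
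\end{proof}

\subsection{The characterization of realizable theories}

Let $\partial_\square V\subseteq y_V$ consist of the maps which send some whole entry to $0$ or some whole entry to $1$. If $V$ has $n$ entries, then $X(\partial_\square V):=\Hom(\partial_\square V,X)$ is a limit over the proper faces of the $n$-cube. The value at a face is $X$ of the corresponding subsequence of $V$. Call a map $X\to Y$ of diagrams a \myemph{fibration} if
\begin{align}\label{eq:fibration}
  X(V)\longrightarrow Y(V)\times_{Y(\partial_\square V)}X(\partial_\square V)
\end{align}
is a Kan fibration for every $V$. By induction over the faces, a fibration is an objectwise Kan fibration. Let $\seg$ be the category of admissible Segal diagrams $X$ for which $X\to1$ is a fibration.

For an asymmetric graph $G$, possibly infinite, define a diagram $X^G$ by
\begin{align*}
  X^G(V_1,\dots,V_n)=\colim_{A\subseteq G}X(A,V_1,\dots,V_n),
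\end{align*}
where $A$ runs over the filtered poset of finite induced subgraphs. This is covariantly functorial in homomorphisms of $G$. The empty subgraph gives $e\colon X\to X^G$, and sending all of $A$ to $0$ or to $1$ gives $\partial_0,\partial_1\colon X^G\to X$.

\begin{proposition}\label{prop:model}
The category $\seg$ is a fibration category, and $X\mapsto X^G$ is a path functor on it for every nonempty asymmetric graph $G$. The functor $\seg\to\sset$ given by $X\mapsto X(\emptyset)$ has an inverse up to zigzags of natural weak equivalences.
\end{proposition}
\begin{proof}
Fibrations are closed under composition and pullback. The flatness and Segal conditions are preserved by limits. Pullbacks along objectwise Kan fibrations are homotopy pullbacks, so $\seg$ is closed under pullbacks along fibrations, and trivial fibrations are stable under pullback. The only axiom left is the existence of path objects, which follows from the assertion about $X^G$.

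For $X\in\seg$ and $A$ finite and nonempty, the diagram $X(A,-)$ is admissible and Segal. Given a map $X\to Y$, consider
\begin{align*}
  X(A,-)\longrightarrow Y(A,-)\times_{Y\times Y}(X\times X).
\end{align*}
Its map \eqref{eq:fibration} at $V$ is the map \eqref{eq:fibration} of $X\to Y$ at $(A,V_1,\dots,V_n)$. So it is a fibration when $X\to Y$ is. Filtered colimits of simplicial sets preserve finite limits, Kan fibrations and weak equivalences. Hence $X^G$ lies in $\seg$, the functor $(-)^G$ is exact, $e$ is a weak equivalence, and \eqref{eq:corner} holds.

For a simplicial set $K$ let $cK$ be the constant diagram. By Lemma \ref{lemma:cells}, the functor $R$ takes values in $\seg$. Since $\emptyset$ is initial, each $X\in\seg$ receives a natural weak equivalence $cX(\emptyset)\to X$. The natural weak equivalences
\begin{align*}
  K\longrightarrow(RcK)(\emptyset)\qquad\text{and}\qquad RcX(\emptyset)\longrightarrow RX\longleftarrow X
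\end{align*}
show that $Rc$ is the required inverse.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{theorem:main}
For a theory $\TT$ the following are equivalent:
\begin{enumerate}
\item $\TT$ is asymmetric, that is, no binary operations of $\TT$ satisfy \eqref{eq:swap}.
\item $\TT$ is realizable in every $\infty$-category with finite limits.
\item $\TT$ is realizable in the $\infty$-category of spaces.
\item $\TT$ is realizable in some $\infty$-category having a mapping space with a nonzero Whitehead product $\pi_2\times\pi_2\to\pi_3$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (2) implies (3). The space $S^2\vee S^2$ shows that (3) implies (4), and (4) implies (1) by Proposition \ref{prop:whitehead}.

Assume (1). Joins of asymmetric graphs are asymmetric, and the finite induced subgraphs of $G\oplus H$ are the joins of those of $G$ and of $H$. For $X\in\seg$ the Segal isomorphisms therefore give
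\begin{align*}
  X^{G\oplus H}\cong X^G\times_XX^H.
\end{align*}
These isomorphisms are induced by the projections in $\RR$. So they are natural in $X$, $G$ and $H$, are associative and unital, and respect the outer endpoints. Put $\Gamma=\Gamma(\TT)$ and $PX=X^\Gamma$. By Lemma \ref{lemma:positions}, the composites
\begin{align*}
  P_kX\cong X^{\Gamma^{\oplus k}}\longrightarrow X^\Gamma=PX
\end{align*}
induced by the operations $p\in\TT(k)$ form a realization of $\TT$ on $\seg$.

Given $\CC$ with finite limits, choose a localization $D\to\CC^{\mathrm{op}}$ with $D$ an ordinary category. The composite $\CC\to\Fun(\CC^{\mathrm{op}},\spaces)\to\Fun(D,\spaces)$ is fully faithful and preserves finite limits. Proposition \ref{prop:model} and Lemma \ref{lemma:transfer} give a model of $\CC$ on which $\TT$ is realized objectwise. This proves (2).
\end{proof}

\begin{remark}
The model of $\CC$ does not depend on $\TT$. Only the path functor does.
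\end{remark}

\section{Stable homotopy theoretic consequences}\label{section:stable}

Whitehead products vanish in every stable $\infty$-category, so Proposition \ref{prop:whitehead} says nothing there. We will see that \eqref{eq:loop} still has a strong consequence, even if it is imposed only on loops.

\begin{definition}
A theory $\TT$ is \myemph{realizable on loops} in $\CC$ if there is a pointed model of $\CC$ with an exact endofunctor $L$, a natural $\TT$-algebra structure on the objects $LX$, and an equivalence $L_\infty\simeq\Omega$ under which each $p\in\TT(k)$ is naturally homotopic to $k$-fold concatenation.
\end{definition}

A realization on a path functor $P$ of a pointed model gives a realization on loops. One takes $L$ to be the fibre of $P\to1\times1$. The last condition holds because $P_k$ is initial among factorizations of the diagonal.

A stable $\infty$-category $\CC$ is \myemph{algebraic} if it admits an action, exact in each variable, of the monoidal $\infty$-category $\Perf(\ZZ)$ of perfect complexes. By a theorem of Cohn \cite{Cohn}, $\mathrm{Ind}(\CC)$ is then the derived $\infty$-category of a dg category. Spectra are not algebraic: the mod $2$ Moore spectrum is not annihilated by $2$, whereas $\ZZ/2\otimes X$ always is (cf.~\cite{Schwede}).

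\subsection{Linearity from a single law}

Fix a pointed model $\EE$ of a stable $\infty$-category $\CC$, and write $0$ for zero maps. Two binary operations $m$ and $m'$ \myemph{commute} if
\begin{align*}
  m(m'(x,y),m'(z,w))=m'(m(x,z),m(y,w)).
\end{align*}
Call a natural operation $m\colon G\times G\to G$ on an exact endofunctor \myemph{good} if $m(x,y)=m(y,x)$, if $m$ commutes with itself, and if $m(-,0)$ becomes invertible in $\CC$.

\begin{lemma}\label{lemma:good}
Let $L$ be exact and let $\mu\colon L\times L\to L$ satisfy $\mu(x,0)=\mu(0,x)=ax$, where $a$ becomes invertible in $\CC$. Then $LL$ has a good operation.
\end{lemma}
\begin{proof}
On $LL$ put $\mu_1=\mu L$, $a_1=aL$, $\mu_2=L\mu$ and $a_2=La$. By naturality, the operations with index $1$ are homomorphisms for those with index $2$. Define $m(x,y)=a_2\mu_1(x,y)=\mu_1(a_2x,a_2y)$. Then
\begin{align*}
  m(x,y)&=\mu_1(\mu_2(x,0),\mu_2(0,y))=\mu_2(a_1x,a_1y)=a_1\mu_2(x,y),\\
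  m(x,y)&=\mu_1(\mu_2(0,x),\mu_2(y,0))=\mu_2(a_1y,a_1x)=a_1\mu_2(y,x).
\end{align*}
So $m$ is symmetric. The two formulas $m=a_2\mu_1$ and $m=a_1\mu_2$ show that both $a_2$ and $a_1$ preserve $m$. Hence
\begin{align*}
  m(m(x,y),m(z,w))&=a_1a_2\,\mu_1(\mu_2(x,y),\mu_2(z,w))\\
  &=a_2a_1\,\mu_2(\mu_1(x,z),\mu_1(y,w))=m(m(x,z),m(y,w)).
\end{align*}
Finally, $m(-,0)=a_1a_2$.
\end{proof}

\begin{proposition}\label{prop:algebraic}
If an exact endofunctor $F$ of $\EE$ has a good operation and induces an equivalence of $\CC$, then $\CC$ is algebraic.
\end{proposition}
\begin{proof}
We first make the operation unital, and then cancel $F$.

For $n\geq1$ let $\cA_n$ be the category of exact endofunctors equipped with $n$ pairwise commuting good operations $m_1,\dots,m_n$, with natural transformations preserving these operations as morphisms. It has a zero object and finite products. Let $\cA_0$ consist of the identity functor and its identity map. For $G\in\cA_n$ and $H\in\cA_{n'}$, the composite $GH$ carries the operations $m_iH$ and $Gm_j$, which commute by naturality. This makes $\cA=\coprod_n\cA_n$ a monoidal category, with a monoidal functor to the $\infty$-category $\VV$ of exact endofunctors of $\CC$. In positive degrees its tensor product preserves finite products in each variable.

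Each $m_i\colon G\times G\to G$ is a morphism of $\cA_n$, natural in $G$. So $t_i=m_i(-,0)$ is a natural endomorphism of the identity of $\cA_n$. Let $\cA'_n$ be the $\infty$-categorical localization at the components of the $t_i$, or equivalently at those of $t=t_1\cdots t_n$. It is an ordinary category, with
\begin{align*}
  \cA'_n(G,H)=\colim\bigl(\cA_n(G,H)\xrightarrow{\,t\,}\cA_n(G,H)\xrightarrow{\,t\,}\cdots\bigr).
\end{align*}
Indeed, as a presheaf of spaces in $G$, this colimit inverts $t$ and receives a local equivalence from $\cA_n(-,H)$. The formula shows that the zero object and finite products are preserved. Every object of $\cA'_n$ has the natural unital multiplication $t_1^{-1}m_1$, so $\cA'_n$ is semiadditive by the Eckmann--Hilton argument.

The maps $t_i$ are stable under tensoring with objects and become invertible in $\VV$. Thus $\cA'=\coprod_n\cA'_n$, with $\cA'_0=\cA_0$, is monoidal and acts on $\CC$ \cite[\S4.1.7]{Lurie}. Its tensor product is biadditive in positive degrees.

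Let $\mat$ be the category of natural numbers and matrices over $\mathbb{N}$, monoidal under the Kronecker product. Put $\BB=\mat\times\ZZ$, where $\ZZ$ is discrete and monoidal under addition. Let $\BB_+\subseteq\BB$ be the monoidal subcategory consisting of $\mat\times\ZZ_{>0}$ and the unit object with its identity. By biadditivity there is a monoidal functor $\BB_+\to\cA'$ sending $(k,n)$ to the product of $k$ copies of the $n$-fold composite of $F$. So $\BB_+$ acts on $\CC$, and $z=(1,1)$ acts by $F$.

As a right $\BB_+$-module, $\BB$ is the increasing union of the free modules $z^{-j}\BB_+$. Therefore, in $\infty$-categories,
\begin{align*}
  \BB\otimes_{\BB_+}\CC\simeq\colim\bigl(\CC\xrightarrow{F}\CC\xrightarrow{F}\cdots\bigr)\simeq\CC,
\end{align*}
and the action extends to $\BB$. Restricting to degree $0$ gives a monoidal functor $\mat\to\VV$. It sends $k$ to $F^{-1}\circ(F\times\cdots\times F)$, and so preserves finite sums.

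By the universal properties of the sifted cocompletion and of stabilization \cite[\S4.8]{Lurie}, this functor extends to a monoidal left adjoint $\mathrm{Sp}\otimes\mathcal{P}_\Sigma(\mat)\to\mathrm{Ind}(\VV)$. Here $\mathcal{P}_\Sigma(\mat)$ is the homotopy theory of simplicial commutative monoids. Its stabilization is compactly generated by the unit, whose endomorphism ring is the group completion $\ZZ$ of $\mathbb{N}$. So it is the derived $\infty$-category of $\ZZ$. Every perfect complex is built from $\ZZ$ by finitely many shifts and cones, so we obtain an exact monoidal functor $\Perf(\ZZ)\to\VV$.
\end{proof}

\subsection{Loop functors for irreflexive theories}

We next show that no weaker linear law has this effect.

\begin{lemma}\label{lemma:operads}
Let $\TT$ be irreflexive. There are simplicial operads $Q_n$, for $n\geq1$, such that $Q_n(0)$ is a point and each $Q_n(k)$ is contractible with free $\Sigma_k$-action. There are compatible operad maps $Q_m\to Q_n$ for the injections $\{1,\dots,m\}\to\{1,\dots,n\}$, and operations coming from disjoint subsets commute. There is also a map of non-symmetric operads $\TT\to Q_1$.
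\end{lemma}
\begin{proof}
Let $E$ be the simplicial monoid whose $r$-simplices are the $(r+1)$-tuples in $\TT(1)$. Call two such tuples \emph{adjacent} if their corresponding components are joined by an edge of $\Gamma(\TT)$, in either direction. An $r$-simplex of $Q_n(k)$ is an $n\times k$ matrix over $E_r$ in which any two columns with different indices are adjacent in at least one row. Substitution is given by multiplying columns in $E^n$. It is well defined by Lemma \ref{lemma:positions}.

By irreflexivity the columns of such a matrix are distinct, so $\Sigma_k$ acts freely. Choose $p\in\TT(k)$. The matrix with every row equal to $(p^1,\dots,p^k)$ is a vertex whose columns are adjacent in all rows. Appending this vertex to a simplex is an extra degeneracy, so $Q_n(k)$ is contractible.

The maps $Q_m\to Q_n$ fill the remaining rows with identities. Columns supported on disjoint sets of rows commute in $E^n$, so the corresponding operations commute. The map $\TT\to Q_1$ is $p\mapsto(p^1,\dots,p^k)$.
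\end{proof}

\begin{proposition}\label{prop:loops}
An irreflexive theory is realizable on loops in every stable $\infty$-category.
\end{proposition}
\begin{proof}
Let $\alg_n$ be the model category of $Q_n$-algebras in $\sset$. Since $Q_n$ is an $E_\infty$-operad, $(\alg_n)_\infty$ is the $\infty$-category $\CMon$ of $E_\infty$-spaces, compatibly with all restriction functors. Restriction $\alg_{n+1}\to\alg_n$ to the first $n$ rows is a right Quillen equivalence \cite[Theorem 4.4]{BM:Operads}. Write $i_!$ for its left adjoint, so that $Y\to i_!Y$ is a weak equivalence for cofibrant $Y$.

An object of $\NN$ consists of fibrant $Q_n$-algebras $X_n$ and $Y_n$, for $n\geq1$, with weak equivalences of $Q_n$-algebras
\begin{align*}
  X_{n+1}\longleftarrow Y_n\longrightarrow\Omega X_n.
\end{align*}
Here $Q_n$ acts on $X_{n+1}$ through the first $n$ rows, and pointwise on $\Omega X_n$. With fibrations, weak equivalences and path objects defined componentwise, $\NN$ is a pointed fibration category.

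We claim that $X\mapsto X_1$ has an inverse up to zigzags of natural weak equivalences. Call an object \emph{special} if the maps $Y_n\to\Omega X_n$ are trivial fibrations. Replacing $Y_n$ by $Y_n\times_{\Omega X_n}(\Omega X_n)^{\Delta[1]}$ gives a natural weak equivalence from any object to a special one.

Let $A\in\alg_1$ be fibrant, and let $(X^j)$ be a finite family of special objects with $X^j_1=A$. We functorially construct a special object $X'$ with $X'_1=A$ and maps to all the $X^j$. Given $X'_n$, pull back each $Y^j_n\to\Omega X^j_n$ to $\Omega X'_n$, take the fibre product of the results over $\Omega X'_n$, and let $Y'_n$ be its cofibrant replacement. Then $Y'_n\to\Omega X'_n$ is a trivial fibration. Define $X'_{n+1}$ by factoring $i_!Y'_n\to\prod_jX^j_{n+1}$ as a weak equivalence followed by a fibration. The maps $X'\to X^j$ are weak equivalences, by induction on $n$. The empty family gives a functor $K$ with $K(A)_1=A$. For special $X$, the family $(X,K(X_1))$ gives natural weak equivalences $X\leftarrow X'\to K(X_1)$. Precomposing $K$ with fibrant replacement proves the claim.

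Define $LX$ to have components $X_{n+1}$ and $Y_{n+1}$ in place $n$, with $Q_n$ acting through the rows $2,\dots,n+1$. This is an exact endofunctor of $\NN$. The operations of the first row commute with these actions and with the structure maps. So $\TT\to Q_1$ gives a natural $\TT$-algebra structure on $LX$.

The weak equivalences $X_2\leftarrow Y_1\to\Omega X_1$ identify $L_\infty$ with $\Omega$ on $\CMon$. Now recall that, for semiadditive $\mathcal{D}$, forgetting the monoid structure is an equivalence
\begin{align}\label{eq:cmon}
  \Fun^\times(\mathcal{D},\CMon)\simeq\Fun^\times(\mathcal{D},\spaces)
\end{align}
on functors preserving finite products \cite[\S2]{GGN}. On underlying spaces $p\in\TT(k)$ acts as the sum, because $Q_2(k)$ is connected. By \eqref{eq:cmon} it is therefore homotopic to the sum $\Omega\times\cdots\times\Omega\to\Omega$, which is concatenation.

Finally, if $\CC$ is stable, then \eqref{eq:cmon} lifts the Yoneda embedding to a fully faithful left exact functor $\CC\to\Fun(\CC^{\mathrm{op}},\CMon)$. Choose a localization $D\to\CC^{\mathrm{op}}$ and apply Lemma \ref{lemma:transfer} to $\NN$ and $\alg_1$. The resulting model of $\CC$ is preserved by $L$, since $\CC$ is closed under $\Omega$.
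\end{proof}

\begin{theorem}\label{theorem:stable}
Let $\CC$ be a stable $\infty$-category. If $\TT$ is irreflexive, it is realizable on loops in $\CC$. If some binary operation of $\TT$ satisfies \eqref{eq:loop}, the following are equivalent:
\begin{enumerate}
\item $\TT$ is realizable on loops in $\CC$.
\item $\TT$ has a realization on a path functor of a pointed model of $\CC$.
\item Some pointed model of $\CC$ has a path functor with a strictly associative and unital concatenation.
\item $\CC$ is algebraic.
\end{enumerate}
In particular, a theory is realizable on loops in spectra if and only if it is irreflexive.
\end{theorem}
\begin{proof}
The first assertion is Proposition \ref{prop:loops}. Since $\ass$ is terminal, (3) implies (2), and we have seen that (2) implies (1). Lemma \ref{lemma:good} and Proposition \ref{prop:algebraic}, with $F=LL$, show that (1) implies (4).

Assume (4). Then $\CC$ is a stable full subcategory of the derived $\infty$-category of a dg category. The dg modules which lie in $\CC$, with surjections as fibrations, form a pointed model of $\CC$. The cellular chain complex $\mathbb{I}$ of $[0,1]$ is a strict interval \cite[\S1.3]{Warren}, so the path functor $\Hom(\mathbb{I},-)$ realizes $\ass$. This proves (3).
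\end{proof}

\subsection{Concatenations and strict intervals}

A \myemph{concatenation} on a path functor is a natural operation $x\cdot y$ on consecutive paths which preserves the outer endpoints and satisfies $e\cdot e=e$. A \myemph{term} is a bracketing of $x_1,\dots,x_k$, in this order, with any number of copies of $e$ inserted. An equation between two terms in the same variables is \myemph{trivial} if it follows from $e\cdot e=e$.

\begin{corollary}\label{cor:all_or_nothing}
Suppose that a concatenation on a model of $\CC$ satisfies one nontrivial equation. Then the Whitehead products $\pi_2\times\pi_2\to\pi_3$ vanish in all mapping spaces of $\CC$. If the model is pointed and $\CC$ is stable, then $\CC$ is algebraic, and it has a model with a concatenation satisfying all equations.
\end{corollary}
\begin{proof}
Let $\TT$ be the theory of natural operations generated by the concatenation, and put $l(x)=x\cdot e$ and $r(x)=e\cdot x$. Each variable of a term has an address in the tree of that term. This is a word in $l$ and $r$, and its value in $\TT(1)$ is the position of the variable. A term with no subterm $e\cdot e$ is determined by the addresses of its variables. So a nontrivial equation gives two distinct words $u$ and $v$ which are equal in $\TT(1)$.

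We may assume that neither word is a prefix of the other. Indeed, if $v=ucw$ with $c$ a letter, we append the other letter to both words. There is then a term in two variables with addresses $u$ and $v$, in one order or the other, and this binary operation satisfies \eqref{eq:loop}. Now apply Proposition \ref{prop:whitehead} and Theorem \ref{theorem:stable}.
\end{proof}

\begin{corollary}
Suppose that a monoidal closed model category with cofibrant unit has a cylinder on the unit which is a strict interval. Then it does not present spaces, $\infty$-categories or $n$-types for any $n\geq3$. If it is stable, then it is algebraic, so it does not present spectra. The same conclusions hold if the cocomposition, still compatible with the endpoints and the coidentity, satisfies only coassociativity or only one counit law.
\end{corollary}
\begin{proof}
Apply Corollary \ref{cor:all_or_nothing} to the path functor of Example \ref{example:interval}. Each of the unstable homotopy theories listed has the $3$-type of $S^2\vee S^2$ as a mapping space.
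\end{proof}

\end{document}
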